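\documentclass[reqno]{amsart}
\usepackage[left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand\PA{\mathscr{P}}
\newcommand\F{\mathfrak{F}}
\newcommand\K{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Block Maps and a Linear Lyapunov Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jiang, Liu and Wu that every orbit of a
block map on an irreducible subfactor planar algebra converges, and that the
nonzero limits and fixed points are the positive multiples of biprojections.
After one iteration, a block map splits into normalized squarings and their
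Fourier conjugates. A single linear functional controls the length of each of
these steps, so every orbit has finite length. The proof uses only the planar
algebra axioms and linear algebra.
\end{abstract}

\maketitle

\textbf{Keywords:} Block maps, biprojections, planar algebras, renormalization,
Lyapunov functions

\section{Introduction}

In the 1970s, Migdal and Kadanoff proposed to renormalize a lattice model by
alternating two operations on its Boltzmann weight \cite{Mig,Kad}. Merging
parallel edges takes a pointwise power of the weight, and merging consecutive
edges takes a convolution power. See \cite{DEM} for models with spins in a
finite group.

Both products are available on the 2-box spaces $\PA_{2,\pm}$ of a subfactor
planar algebra of index $\delta^2$ \cite{Jon99}. Jiang, Liu and Wu \cite{JLW19}
used them to define the \emph{block maps}
\begin{align*}
B_{cm}(x)&=\frac{\delta^2}{\|x\|_1\|x\|_2^2}\,(\overline{x^*}*x)(\overline{x}*x^*),\\
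B_{mc}(x)&=\frac{\delta}{\|x\|_\infty\|x\|_2^2}\,(\overline{x}\,\overline{x^*})*(x^*x),\\
B_{\lambda}(x)&=\lambda B_{cm}(x)+(1-\lambda)B_{mc}(x),\qquad 0\leq\lambda\leq 1,
\end{align*}
for $x\neq0$. We put $B_\lambda(0)=0$. Their main theorem
\cite[Theorem 1.1]{JLW19} describes the dynamics in terms of Bisch's
biprojections \cite{Bis94}, which are the analogues of subgroups in this setting.

\begin{theorem}[Proposition \ref{Prop:fixed}, Theorem \ref{Thm:limit}]\label{Thm:main}
Let $\PA$ be an irreducible subfactor planar algebra, $x\in\PA_{2,\pm}$ and
$0\leq\lambda\leq1$.
\begin{itemize}
\item[(1)] The limit $\lim_{n\to\infty}B_\lambda^n(x)$ exists, and it is either
$0$ or a positive multiple of a biprojection.
\item[(2)] The nonzero fixed points of $B_\lambda$ are exactly the positive
multiples of biprojections.
\end{itemize}
\end{theorem}

In \cite{JJLRW} this result is interpreted as a quantum 2D central limit theorem.
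The only earlier proof we know of is the original one. It uses Young's inequality
and an analysis of its equality cases, which in turn depends on complex
interpolation, a sum set estimate, and the classification of the minimizers of the
uncertainty principles in \cite{JLW16}. To pass from accumulation points to a
limit, it also uses the finiteness of the lattice of intermediate subfactors
\cite{Wat}.

We prove Theorem \ref{Thm:main} without any of these results. Consider the two
operations
$$
M(x)=\frac{x^2}{\|x\|_\infty},\qquad C(x)=\frac{\delta}{\tr(x)}\,x*x
$$
of Migdal--Kadanoff type. When $x$ and its Fourier transform $\F(x)$ are positive,
we have $B_{cm}(x)=MC(x)$ and $B_{mc}(x)=CM(x)$, normalizations included. Since
$M(x)\leq x$, the distance from $x$ to $M(x)$ is controlled by the decrease of
$\tr(x)$, while $M$ leaves $\tr(\F(x))$ unchanged. For $C$ the two traces exchange
their roles. Thus the decrease of
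$$
\tr(x)+\tr(\F(x))
$$
controls both kinds of steps. As this functional is linear, the control survives
the convex combination defining $B_\lambda$. It yields both parts of the theorem.

From \cite[Propositions 7.3 and 7.4]{JLW19} we take the ideas of working with
bi-positive elements and of exchanging the two block maps by the Fourier
transform. That block maps are built by composing convolution and multiplication
is also noted in \cite{JJLRW}. Our contribution is to normalize the two halves
separately and to prove the linear estimate for each of them. Summing such an
estimate along an orbit is a standard device, familiar from Caristi's fixed point
theorem \cite{Car}.

Section \ref{Sec:Pre} fixes the notation and proves the three known lemmas that we
need. Section \ref{Sec:Block} contains the proof of Theorem \ref{Thm:main}.
Section \ref{Sec:Remarks} compares it with the original proof and extends it to a
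varying parameter $\lambda$.

\section{Preliminaries}\label{Sec:Pre}

\subsection{The two products on 2-boxes}
Throughout, $\PA$ is an irreducible subfactor planar algebra with loop parameter
$\delta$ \cite{Jon99}, and our conventions are those of \cite{JLW19}. The spaces
$\PA_{2,\pm}$ are finite dimensional $C^*$-algebras. Closing up the strings gives a
faithful trace $\tr$ with $\tr(1)=\delta^2$. We write
$\|x\|_t=\tr(|x|^t)^{1/t}$ for $t=1,2$, and $\|x\|_\infty$ for the operator norm.

The Fourier transform $\F:\PA_{2,\pm}\to\PA_{2,\mp}$ rotates a box by one string.
The contragredient $x\mapsto\overline{x}=\F^2(x)$ is a $*$-anti-automorphism, so it
preserves positivity. The convolution is $x*y=\gamma(x\otimes y)\gamma^*$. Here
$x\otimes y$ denotes the two boxes side by side, and the diagram $\gamma$ joins the
middle two of four strings by a cap. Rotating and reflecting diagrams gives
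\begin{gather}
\F^4(x)=x,\qquad \F(x)^*=\F^{-1}(x^*),\qquad \|\F(x)\|_2=\|x\|_2,\label{Equ:rot}\\
\F(xy)=\F(x)*\F(y),\qquad \F(x*y)=\F(y)\F(x),\qquad (x*y)^*=x^**y^*.\label{Equ:prod}
\end{gather}
Irreducibility means that $\dim\PA_{1,\pm}=1$. So closing the right string of a
2-box $x$ leaves a single string times a scalar, and closing that string shows
that the scalar is $\tr(x)/\delta$. Hence
\begin{equation}\label{Equ:irr}
x*1=\frac{\tr(x)}{\delta}\,1,\qquad \tr(x*y)=\frac{\tr(x)\tr(y)}{\delta}.
\end{equation}

A \emph{biprojection} is a nonzero projection whose Fourier transform is a scalar
multiple of a projection. An element $x$ is \emph{bi-positive} if $x\geq0$ and
$\F(x)\geq0$.

\begin{notation}
We write $\K_\pm$ for the convex set of nonzero bi-positive elements of
$\PA_{2,\pm}$.
\end{notation}

For $x\in\K_\pm$ we have $\F(x)=\F(x)^*=\F^{-1}(x)$. Therefore
\begin{equation}\label{Equ:sym}
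x=x^*=\overline{x}\quad\text{and}\quad \F(x)\in\K_\mp\qquad (x\in\K_\pm).
\end{equation}

\subsection{Known facts on positivity}
The first lemma is Liu's Schur product theorem \cite[Theorem 4.1]{Liu16}, given
here with its usual proof.

\begin{lemma}\label{Lem:Schur}
If $a,b\in\PA_{2,\pm}$ and $a,b\geq0$, then $a*b\geq0$.
\end{lemma}

\begin{proof}
For a 2-box $z$, the diagram $w=z^*\gamma(a^{1/2}\otimes b^{1/2})$ has six boundary
points, so it can be regarded as an element of $\PA_{3,\pm}$. The closed diagram
$\tr(z^*(a*b)z)$ is $w$ glued to its mirror image. It therefore equals
$\langle w,w\rangle$, which is nonnegative by the positivity axiom. As $z$ is
arbitrary and $\tr$ is faithful, $a*b\geq0$.
\end{proof}

The next identities also appear in the proof of \cite[Proposition 7.4]{JLW19}. We
obtain them by the classical Perron--Frobenius argument for a matrix with constant
row sums.

\begin{lemma}\label{Lem:norm}
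If $x\in\K_\pm$, then $\tr(x)=\delta\|\F(x)\|_\infty$ and
$\tr(\F(x))=\delta\|x\|_\infty$.
\end{lemma}

\begin{proof}
By \eqref{Equ:prod}, the linear map $\Phi(y)=x*y$ is conjugate to right
multiplication by the positive operator $\F(x)$. Its largest eigenvalue is thus
$\mu=\|\F(x)\|_\infty$. By \eqref{Equ:irr}, $\Phi(1)=c1$ with $c=\tr(x)/\delta$, so
$c\leq\mu$.

Since $\Phi$ commutes with the adjoint, it has a self-adjoint eigenvector $h$ for
$\mu$, and we may take $\|h\|_\infty=1$. By Lemma \ref{Lem:Schur}, $\Phi$ preserves
order. Applying it to $-1\leq h\leq1$ gives $-c1\leq\mu h\leq c1$, so $\mu\leq c$.
This proves the first identity. The second is the first one applied to $\F(x)$,
using \eqref{Equ:sym}.
\end{proof}

The last lemma is essentially \cite[Proposition 7.3]{JLW19}.

\begin{lemma}\label{Lem:enter}
If $x\in\PA_{2,\pm}$ is nonzero, then $B_\lambda(x)\in\K_\pm$ for
$0\leq\lambda\leq1$.
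\end{lemma}

\begin{proof}
For $a\neq0$ put $R(a)=\overline{a^*}*a$. By \eqref{Equ:rot} and \eqref{Equ:prod},
\begin{equation}\label{Equ:R}
\F(R(a))=\F(a)\F(a)^*\geq0,\qquad R(a)^*=R(a^*).
\end{equation}
In particular $R(a)\neq0$.

Up to a positive factor, $B_{cm}(x)$ is $R(x)R(x)^*$, which is positive and nonzero.
The Fourier transform of this product is $\F(R(x))*\F(R(x^*))$, which is positive
by Lemma \ref{Lem:Schur}. Up to a positive factor, $B_{mc}(x)$ is $R(x^*x)\neq0$.
It is positive by Lemma \ref{Lem:Schur}, and its Fourier transform is positive by
\eqref{Equ:R}. So both lie in the convex set $\K_\pm$.
\end{proof}

\section{Dynamics of the Block Maps}\label{Sec:Block}

\subsection{Factorization}
By Lemma \ref{Lem:enter}, it is enough to understand the block maps on $\K_\pm$.
There each of $B_{cm}$ and $B_{mc}$ splits into two halves.

\begin{definition}
For $x\in\K_\pm$, let
$$
Mx=\frac{x^2}{\|x\|_\infty},\qquad Cx=\frac{\delta}{\tr(x)}\,x*x.
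$$
\end{definition}

Both elements are positive, the second by Lemma \ref{Lem:Schur}. By
\eqref{Equ:prod} and Lemma \ref{Lem:norm},
\begin{equation}\label{Equ:dual}
\F(Mx)=C\F(x),\qquad \F(Cx)=M\F(x).
\end{equation}
By the definition and \eqref{Equ:irr},
\begin{equation}\label{Equ:traces}
\tr(Mx)=\frac{\|x\|_2^2}{\|x\|_\infty}>0,\qquad \tr(Cx)=\tr(x)>0.
\end{equation}
It follows that $M$ and $C$ map $\K_\pm$ into itself.

\begin{proposition}\label{Prop:factor}
For $x\in\K_\pm$, we have $B_{mc}(x)=CMx$ and $B_{cm}(x)=MCx$.
\end{proposition}

\begin{proof}
Recall that $x=x^*=\overline{x}$ and $\tr(x)=\|x\|_1$. By \eqref{Equ:traces},
$$
CMx=\frac{\delta\|x\|_\infty}{\|x\|_2^2}\cdot\frac{x^2*x^2}{\|x\|_\infty^2}
=B_{mc}(x).
$$
By Lemma \ref{Lem:norm}, \eqref{Equ:dual} and \eqref{Equ:traces},
$$
\|Cx\|_\infty=\frac{\tr(M\F(x))}{\delta}
=\frac{\|\F(x)\|_2^2}{\delta\|\F(x)\|_\infty}=\frac{\|x\|_2^2}{\|x\|_1}.
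$$
Hence
\[
MCx=\frac{\|x\|_1}{\|x\|_2^2}\cdot\frac{\delta^2(x*x)^2}{\|x\|_1^2}=B_{cm}(x).
\qedhere
\]
\end{proof}

\subsection{The Lyapunov function}
The spaces $\PA_{2,\pm}$ are finite dimensional, so we can fix $\kappa>0$ with
$\|a\|_2\leq\kappa\tr(a)$ for all $a\geq0$ in either of them. Define the linear
functional
$$
L(x)=\kappa\bigl(\tr(x)+\tr(\F(x))\bigr).
$$
For $x\in\K_\pm$ we have $L(x)>0$, and $L(\F(x))=L(x)$ by \eqref{Equ:sym}.

\begin{proposition}\label{Prop:step}
For $x\in\K_\pm$,
$$
\|x-Mx\|_2\leq L(x)-L(Mx),\qquad \|x-Cx\|_2\leq L(x)-L(Cx).
$$
\end{proposition}

\begin{proof}
By \eqref{Equ:dual} and \eqref{Equ:traces},
$\tr(\F(Mx))=\tr(C\F(x))=\tr(\F(x))$. Moreover $x-Mx\geq0$, because
$x^2\leq\|x\|_\infty x$. Therefore
$$
\|x-Mx\|_2\leq\kappa\tr(x-Mx)=L(x)-L(Mx).
$$
Now apply this inequality to $\F(x)$. Since $M\F(x)=\F(Cx)$, and $\F$ preserves
both $\|\cdot\|_2$ and $L$, we obtain the second inequality.
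\end{proof}

Fix $0\leq\lambda\leq1$. For $x\in\K_\pm$, let $\ell(x)$ be the weighted mean of the
lengths of the paths $x\to Cx\to MCx$ and $x\to Mx\to CMx$:
$$
\ell(x)=\lambda\bigl(\|x-Cx\|_2+\|Cx-MCx\|_2\bigr)
+(1-\lambda)\bigl(\|x-Mx\|_2+\|Mx-CMx\|_2\bigr).
$$
By Proposition \ref{Prop:factor}, $B_\lambda(x)=\lambda MCx+(1-\lambda)CMx$. Hence
\begin{equation}\label{Equ:key}
\|x-B_\lambda(x)\|_2\;\leq\;\ell(x)\;\leq\;L(x)-L(B_\lambda(x)).
\end{equation}
The first inequality is the triangle inequality. The second follows by applying
Proposition \ref{Prop:step} to each of the four terms and using the linearity
of $L$.

\subsection{Fixed points and limits}

\begin{proposition}\label{Prop:fixed}
A nonzero $x\in\PA_{2,\pm}$ is fixed by $B_\lambda$ exactly when it is a positive
multiple of a biprojection.
\end{proposition}

\begin{proof}
Suppose $B_\lambda(x)=x$. Then $x\in\K_\pm$ by Lemma \ref{Lem:enter}, and
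$\ell(x)=0$ by \eqref{Equ:key}. If $\lambda>0$, this gives $x=Cx=MCx$. If
$\lambda=0$, it gives $x=Mx=CMx$. In either case $Mx=x$ and $Cx=x$. The first
equation says that $x/\|x\|_\infty$ is a projection. By \eqref{Equ:dual}, the second
says that $M\F(x)=\F(x)$, so $\F(x)$ is a multiple of a projection. Thus
$x/\|x\|_\infty$ is a biprojection.

Conversely, let $x$ be a positive multiple of a biprojection, and write
$\F(x)=\mu Q$ with $Q$ a projection. Then $\F(x)^2=\mu\F(x)$, so $x*x=\mu x$. Taking
traces gives $\mu=\tr(x)/\delta>0$. Hence $x\in\K_\pm$ and $Cx=x$. Also $Mx=x$, as
$x$ is a positive multiple of a projection. Proposition \ref{Prop:factor} now gives
$B_\lambda(x)=x$.
\end{proof}

\begin{theorem}\label{Thm:limit}
For every $x\in\PA_{2,\pm}$, the iterates $x_n=B_\lambda^n(x)$ have a limit, which
is $0$ or a positive multiple of a biprojection.
\end{theorem}

\begin{proof}
We may assume $x\neq0$. By Lemma \ref{Lem:enter}, $x_n\in\K_\pm$ for all $n\geq1$.
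Summing \eqref{Equ:key} gives
$$
\sum_{n=1}^{N}\|x_n-x_{n+1}\|_2\leq L(x_1)-L(x_{N+1})\leq L(x_1)
$$
for every $N$. So the sequence is Cauchy and has a limit $z$. If $z\neq0$, then
$B_\lambda$ is continuous at $z$ by its defining formula. Hence $B_\lambda(z)=z$,
and Proposition \ref{Prop:fixed} applies.
\end{proof}

This completes the proof of Theorem \ref{Thm:main}.

\section{Concluding Remarks}\label{Sec:Remarks}

\subsection{Comparison with the original proof}
The proof in \cite{JLW19} follows the decreasing sequence $\|B_\lambda^n(x)\|_2$.
It then has two separate tasks: to identify the elements whose norm does not drop,
and to show that an orbit cannot accumulate at two of them. Inequality
\eqref{Equ:key} replaces both. The only equality case that remains is
$x^2=\|x\|_\infty x$.

The inverse sum set theorem, the descriptions of the extremizers of Young's
inequality and of the Hausdorff-Young inequality, and the $\mathbb{Z}_2$ phase
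diagram in \cite{JLW19} are of independent interest. They are neither used nor
reproved here.

\subsection{An application to varying parameters}
Because $L$ does not depend on $\lambda$, the parameter may change at every step.
The length of an orbit also has an explicit bound.

\begin{corollary}
Let $\{\lambda_n\}_{n\geq0}$ be any sequence in $[0,1]$, let $x_0\in\PA_{2,\pm}$, and
put $x_{n+1}=B_{\lambda_n}(x_n)$. Then
$$
\sum_{n=1}^\infty\|x_n-x_{n+1}\|_2\leq\|x_1\|_1+\delta\|x_1\|_\infty,
$$
and $\lim_n x_n$ is $0$ or a positive multiple of a biprojection.
\end{corollary}

\begin{proof}
We first check that one may take $\kappa=1$. For nonzero $a\geq0$, we have
$R(a)\in\K_\pm$ by Lemma \ref{Lem:Schur} and \eqref{Equ:R}. Since
$\tr(\overline{a})=\tr(a)$ by sphericality, Lemma \ref{Lem:norm} and
\eqref{Equ:irr} give
$$
\|a\|_2^2=\tr(\F(R(a)))\leq\delta^2\|\F(R(a))\|_\infty=\delta\tr(R(a))=\tr(a)^2.
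$$
We may assume $x_0\neq0$. With $\kappa=1$, Lemma \ref{Lem:norm} gives
$L(x_1)=\|x_1\|_1+\delta\|x_1\|_\infty$, and summing \eqref{Equ:key} proves the
bound. So $x_n$ has a limit $z$. If $z\neq0$, choose a subsequence along which
$\lambda_n$ tends to some $\lambda$. The continuity of $B_{cm}$ and $B_{mc}$ at $z$
gives $B_\lambda(z)=z$, and we conclude by Proposition \ref{Prop:fixed}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bis94}
D.~Bisch, \emph{A note on intermediate subfactors}, Pacific J. Math. \textbf{163}
(1994), 201--216.

\bibitem{Car}
J.~Caristi, \emph{Fixed point theorems for mappings satisfying inwardness
conditions}, Trans. Amer. Math. Soc. \textbf{215} (1976), 241--251.

\bibitem{DEM}
B.~Dittrich, F.~C. Eckert and M.~Martin-Benito, \emph{Coarse graining methods for
spin net and spin foam models}, arXiv:1109.4927.

\bibitem{JJLRW}
A.~Jaffe, C.~Jiang, Z.~Liu, Y.~Ren and J.~Wu, \emph{Quantum Fourier analysis},
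Proc. Natl. Acad. Sci. USA \textbf{117} (2020), 10715--10720; arXiv:2002.03477.

\bibitem{JLW16}
C.~Jiang, Z.~Liu and J.~Wu, \emph{Noncommutative uncertainty principles},
J. Funct. Anal. \textbf{270} (2016), 264--311.

\bibitem{JLW19}
C.~Jiang, Z.~Liu and J.~Wu, \emph{Block maps and Fourier analysis}, Sci. China
Math. \textbf{62} (2019), 1585--1614. Statement numbers refer to arXiv:1706.03551.

\bibitem{Jon99}
V.~F.~R. Jones, \emph{Planar algebras, I}, arXiv:math/9909027.

\bibitem{Kad}
L.~P. Kadanoff, \emph{Notes on Migdal's recursion formulas}, Ann. Physics
\textbf{100} (1976), 359--394.

\bibitem{Liu16}
Z.~Liu, \emph{Exchange relation planar algebras of small rank}, Trans. Amer. Math.
Soc. \textbf{368} (2016), 8303--8348.

\bibitem{Mig}
A.~A. Migdal, \emph{Phase transitions in gauge and spin-lattice systems}, Sov.
Phys. JETP \textbf{42} (1975), 743--746.

\bibitem{Wat}
Y.~Watatani, \emph{Lattices of intermediate subfactors}, J. Funct. Anal.
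\textbf{140} (1996), 312--334.

\end{thebibliography}

\end{document}
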